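\documentclass[jmp,amsmath,amssymb,preprint]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{bm}
\usepackage{hyperref}

\DeclareMathOperator{\csch}{csch}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Ray}{\widetilde{\mathit{Ra}}}
\newcommand{\Ek}{\mathit{Ek}}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert_2}

\begin{document}

\title{A short proof of an improved bound on the heat transport of rotating convection with Ekman pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pachev, Whitehead, Fantuzzi and Grooms showed that the reduced equations for rapidly rotating convection at infinite Prandtl number with Ekman pumping satisfy $\Nu\le 0.3704\,\Ra^2\Ek^2$ to leading order. We give a short, self-contained proof of their bound, including its lower-order terms. A single energy identity for the vertical velocity replaces the Green's function analysis, and all horizontal wavenumbers are treated at once. The argument yields the stronger estimate $\Nu\le\max\{1,\frac23(\Ra\,\Ek)^{3/2}-\frac13\}$, valid for all Rayleigh and Ekman numbers and all horizontal periods.
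\end{abstract}

\maketitle

\section{Introduction}

Buoyancy and rotation together shape the flow in planetary cores, stars and oceans. The standard setting for studying their interaction is a Rayleigh--B\'enard layer, heated from below and spun about the vertical axis (see \cite{EckeShishkina} for a review). Rapid rotation delays the onset of convection, but next to no-slip plates it also creates Ekman layers, which pump fluid into the interior and can increase the heat transport considerably \cite{Julien2016,Plumley2016}.

The heat transport, in units of its conductive value, is the Nusselt number $\Nu$. One would like to know how it varies with the Rayleigh, Ekman and Prandtl numbers
\begin{equation}
\Ra=\frac{g\alpha(\Delta T)h^3}{\nu\kappa},\qquad
\Ek=\frac{\nu}{2\Omega h^2},\qquad
\Pr=\frac{\nu}{\kappa}.
\end{equation}
The layer has depth $h$, rotation rate $\Omega$ and imposed temperature drop $\Delta T$, and $g$ is gravity. The fluid has viscosity $\nu$, thermal diffusivity $\kappa$ and expansion coefficient $\alpha$.

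The Coriolis force does no work, so upper bounds based only on the global energy balances \cite{DC1996} cannot detect it. At infinite $\Pr$, however, the temperature determines the velocity through a linear equation in which rotation does appear. Grooms and Whitehead \cite{GW} solved this equation with a Green's function and obtained $\Nu\le20.56\,\Ra^3\Ek^4$ for the stress-free reduced model of \cite{Julien1998}. Pachev, Whitehead, Fantuzzi and Grooms \cite{PWFG} extended that analysis to the model with Ekman pumping \cite{Julien2016}. Their main theorem is
\begin{equation}\label{e:old}
\Nu\le\frac{10}{27}\Ra^2\Ek^2+\frac{2}{9\sqrt\gamma}\left(\frac\gamma2+4\coth2\gamma+\frac{\csch^2(2\gamma)}{\gamma}\right)^{1/2}\Ra\,\Ek-\frac13,
\end{equation}
where $\gamma=\sinh^{-1}(1)$. Since $\Nu\ge1$ always, \eqref{e:old} is to be read in the range where its right-hand side is at least $1$, that is, for $\Ra\,\Ek$ above approximately $1.32$. This restriction is implicit in \cite{PWFG}, where two boundary layers must fit between the plates. The proof given there solves for the velocity explicitly, estimates the solution separately in several ranges of wavenumbers, and imports further estimates from \cite{GW}.

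Here we show by an elementary argument that every solution of the same model satisfies
\begin{equation}\label{e:main}
\Nu\le\max\left\{1,\ \frac23(\Ra\,\Ek)^{3/2}-\frac13\right\}
\end{equation}
for all $\Ra>0$ and $\Ek>0$ and all horizontal periods. This implies \eqref{e:old} throughout its range and lowers the exponent from $2$ to $3/2$. The key observation is that the pumping condition puts the wall velocity into the kinetic energy balance with a favorable sign. That balance bounds the wall velocity in two ways, and the geometric mean of the two bounds has exactly the dependence on wavenumber that we need.

Section \ref{s:model} recalls the equations. Section \ref{s:af} reduces the problem to one inequality for the heat flux near the lower plate. Section \ref{s:velocity} estimates the velocity, and Section \ref{s:proof} deduces \eqref{e:main} and \eqref{e:old}. Section \ref{s:conc} compares the result and the method with earlier work.

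\section{The model}\label{s:model}

Set
\begin{equation}
\Ray=\Ra\,\Ek^{4/3},\qquad \epsilon=\Ek^{1/3},\qquad X=\Ray/\epsilon=\Ra\,\Ek .
\end{equation}
The fluid occupies $0\le z\le1$ and is periodic in $x$ and $y$. An overbar denotes the horizontal average, and $\av{f}=\int_0^1\overline f\,dz$ is the volume average at a fixed time. The reduced equations \cite{Julien2016,PWFG} are
\begin{subequations}
\begin{gather}
\partial_z\psi=\Ray\,\theta+\nabla_h^2w,\qquad -\partial_zw=\nabla_h^2\zeta,\qquad \zeta=\nabla_h^2\psi,\label{e:momentum}\\
\nabla_h\cdot\bm u_1+\partial_zw=0,\label{e:continuity}\\
\partial_t\theta+J[\psi,\theta]+w\,\partial_z\overline T+\epsilon\left[\nabla_h\cdot(\bm u_1\theta)+\partial_z\big(w\theta-\overline{w\theta}\big)\right]=\nabla_h^2\theta+\epsilon^2\partial_z^2\theta,\label{e:theta}\\
\epsilon^{-2}\partial_t\overline T+\partial_z\overline{w\theta}=\partial_z^2\overline T,\label{e:mean}
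\end{gather}
\end{subequations}
where $J[\psi,\theta]=\psi_x\theta_y-\psi_y\theta_x$. The temperature is described by its mean $\overline T(z,t)$ and a fluctuation $\theta$ with $\overline\theta=0$. The flow is described by the stream function $\psi$, the vertical vorticity $\zeta$, the vertical velocity $w$ and a horizontal correction $\bm u_1$. The boundary conditions that we use are $\overline T(0,t)=1$, $\overline T(1,t)=0$, $\theta=0$ on both plates, and the pumping conditions
\begin{equation}\label{e:pumping}
\nabla_h^2w=-\sqrt{\frac\epsilon2}\,\partial_zw\quad\text{at }z=0,\qquad
\nabla_h^2w=\sqrt{\frac\epsilon2}\,\partial_zw\quad\text{at }z=1.
\end{equation}
As is usual for \emph{a priori} bounds, solutions are taken to exist for all $t\ge0$ and to be smooth up to the plates. Horizontal averaging of \eqref{e:continuity} and \eqref{e:theta} gives $\partial_z\overline w=0$ and $\overline w\,\partial_z\overline T=0$. Since $\overline T$ is not constant in $z$, it follows that $\overline w=0$.

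Let $\Theta=\overline T-1+z$, which vanishes on both plates, and let primes denote $z$-derivatives. Following \cite{PWFG}, the Nusselt number is
\begin{equation}
\Nu=\limsup_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}\mathcal N\,dt,\qquad
\mathcal N=\av{\overline T_z^{\,2}}+\mathcal D,\qquad
\mathcal D=\av{|\nabla_h\theta|^2+\epsilon^2\theta_z^2}.
\end{equation}
Because $\av{\Theta'}=0$, we have
\begin{equation}\label{e:N}
\mathcal N-1=\av{\Theta'^2}+\mathcal D .
\end{equation}

\section{Bounding the heat transport}\label{s:af}

We use the auxiliary functional method \cite{Chernyshenko} with a quadratic functional of the type chosen in \cite{PWFG}, which amounts to the background method \cite{DC1996}. Fix $0<\delta\le1$ and suppose that the convective flux near the lower plate obeys, at every time,
\begin{equation}\label{e:flux}
\mathcal F:=\frac1\delta\int_0^\delta\overline{w\theta}\,dz\ \le\ \frac12\mathcal D+\frac18\av{w\theta}.
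\end{equation}
We claim that then
\begin{equation}\label{e:Nu-delta}
\Nu\le\frac4{3\delta}-\frac13 .
\end{equation}

Multiply \eqref{e:theta} by $\theta$ and average. The Jacobian term vanishes by periodicity, and $\av{\theta\,\partial_z\overline{w\theta}}=0$ because $\overline\theta=0$. By \eqref{e:continuity}, the other terms in the square bracket contribute $\frac\epsilon2\av{\nabla_h\cdot(\bm u_1\theta^2)+\partial_z(w\theta^2)}$, which is zero because $\theta$ vanishes on the plates. Thus
\begin{equation}\label{e:theta-energy}
\frac12\frac d{dt}\av{\theta^2}=\av{(1-\Theta')w\theta}-\mathcal D .
\end{equation}
Next, multiplying \eqref{e:mean} by any Lipschitz function $\chi(z)$ with $\chi(0)=\chi(1)=0$ and integrating by parts gives
\begin{equation}\label{e:mean-weak}
\epsilon^{-2}\av{\chi\,\partial_t\Theta}=\av{\chi'(w\theta-\Theta')}.
\end{equation}
We apply this with $\chi=\Theta$ and with the profile
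\begin{equation}
\chi=\phi(z):=z-\min\{z/\delta,1\},
\end{equation}
for which $\av{\phi'w\theta}=\av{w\theta}-\mathcal F$ and $\av{\phi'^2}=\delta^{-1}-1$. Together with \eqref{e:N} and \eqref{e:theta-energy}, the two choices yield
\begin{align}
\frac12\frac d{dt}\av{\theta^2+\epsilon^{-2}\Theta^2}&=\av{w\theta}-(\mathcal N-1),\\
\epsilon^{-2}\frac d{dt}\av{\phi\Theta}&=\av{w\theta}-\mathcal F-\av{\phi'\Theta'}.
\end{align}
The functional
\begin{equation}\label{e:V}
\mathcal V=\frac76\av{\theta^2+\epsilon^{-2}\Theta^2}-\frac83\epsilon^{-2}\av{\phi\Theta}
\end{equation}
therefore satisfies
\begin{equation}
\frac{d\mathcal V}{dt}=-\frac73(\mathcal N-1)+\frac83\left[\mathcal F-\frac18\av{w\theta}+\av{\phi'\Theta'}\right].
\end{equation}
By \eqref{e:flux}, the inequality $\phi'\Theta'\le\frac12\Theta'^2+\frac12\phi'^2$ and \eqref{e:N}, the bracket is at most $\frac12(\mathcal N-1)+\frac12(\delta^{-1}-1)$. Hence
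\begin{equation}
\mathcal N+\frac{d\mathcal V}{dt}\le\frac4{3\delta}-\frac13 .
\end{equation}
Completing the square in $\Theta$ shows that $\mathcal V$ is bounded below by a constant. Averaging over $[0,t_0]$ and letting $t_0\to\infty$ now proves \eqref{e:Nu-delta}.

\section{Estimating the velocity field}\label{s:velocity}

Expand $w$ and $\theta$ in horizontal Fourier series. Both fields have zero horizontal mean, so only wavevectors $\bm k$ with $k=|\bm k|>0$ occur. We write $w_k(z)$ and $\theta_k(z)$ for the coefficients of one such wavevector, and $\norm{\cdot}$ for the norm of $L^2(0,1)$. Eliminating $\psi$ and $\zeta$ from \eqref{e:momentum} and using \eqref{e:pumping}, we find
\begin{equation}
k^6w_k-w_k''=\Ray\,k^4\theta_k,\qquad
w_k'(0)=\sqrt{\frac2\epsilon}\,k^2w_k(0),\qquad
w_k'(1)=-\sqrt{\frac2\epsilon}\,k^2w_k(1).
\end{equation}
Multiply by the complex conjugate $w_k^*$ and integrate by parts. With $P_k=\int_0^1\theta_kw_k^*\,dz$, the result is
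\begin{equation}\label{e:energy}
k^6\norm{w_k}^2+\norm{w_k'}^2+\sqrt{\frac2\epsilon}\,k^2\left(|w_k(0)|^2+|w_k(1)|^2\right)=\Ray\,k^4P_k .
\end{equation}
In particular, $P_k$ is real and non-negative.

Young's inequality bounds the right-hand side of \eqref{e:energy} by $k^6\norm{w_k}^2+\frac14\Ray^2k^2\norm{\theta_k}^2$, so
\begin{equation}\label{e:young}
\norm{w_k'}^2+\sqrt{\frac2\epsilon}\,k^2|w_k(0)|^2\le\frac14\Ray^2k^2\norm{\theta_k}^2 .
\end{equation}
The wall term $\sqrt{2/\epsilon}\,k^2|w_k(0)|^2$ is bounded by the right-hand sides of both \eqref{e:energy} and \eqref{e:young}. It is therefore bounded by their geometric mean, $\frac12\Ray^{3/2}k^3\norm{\theta_k}P_k^{1/2}$. Since $\epsilon^{1/2}\Ray^{3/2}=\epsilon^2X^{3/2}$, this says that
\begin{equation}\label{e:wall}
\epsilon^{-2}|w_k(0)|^2\le\frac{X^{3/2}}{2\sqrt2}\,k\norm{\theta_k}P_k^{1/2}\le X^{3/2}\left(\frac14k^2\norm{\theta_k}^2+\frac18P_k\right).
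\end{equation}
Summing \eqref{e:young} and \eqref{e:wall} over all wavevectors and using Parseval's identity, we obtain $\av{w\theta}\ge0$ and
\begin{equation}\label{e:velocity}
\epsilon^{-2}\av{w_z^2}\le\frac{X^2}4\av{|\nabla_h\theta|^2},\qquad
\epsilon^{-2}\,\overline{w^2}(0)\le X^{3/2}\left(\frac14\av{|\nabla_h\theta|^2}+\frac18\av{w\theta}\right).
\end{equation}

\section{Proof of the main result}\label{s:proof}

It remains to verify \eqref{e:flux}. Since $\theta$ vanishes at $z=0$, integration from the lower plate and the Cauchy--Schwarz inequality give
\begin{equation}
\overline{\theta^2}(z)\le z\av{\theta_z^2},\qquad
\overline{w^2}(z)\le2\,\overline{w^2}(0)+2z\av{w_z^2}.
\end{equation}
Consequently, for $0<z\le1$,
\begin{equation}
\overline{w\theta}(z)\le\frac{\epsilon^2}{2z}\,\overline{\theta^2}(z)+\frac z{2\epsilon^2}\,\overline{w^2}(z)
\le\frac{\epsilon^2}2\av{\theta_z^2}+\frac z{\epsilon^2}\,\overline{w^2}(0)+\frac{z^2}{\epsilon^2}\av{w_z^2}.
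\end{equation}
Averaging over $0<z<\delta$ and inserting \eqref{e:velocity}, we arrive at
\begin{equation}\label{e:F-bound}
\mathcal F\le\frac{\epsilon^2}2\av{\theta_z^2}+\frac{\delta X^{3/2}}2\left(\frac14\av{|\nabla_h\theta|^2}+\frac18\av{w\theta}\right)+\frac{\delta^2X^2}{12}\av{|\nabla_h\theta|^2}.
\end{equation}
Now choose
\begin{equation}
\delta=\min\{1,\,2X^{-3/2}\}.
\end{equation}
Then $\delta X^{3/2}\le2$ and, because $\delta\le1$, also $\delta^2X^2\le(\delta X^{3/2})^{4/3}\le2^{4/3}<3$. So the right-hand side of \eqref{e:F-bound} is at most $\frac12\mathcal D+\frac18\av{w\theta}$, which is \eqref{e:flux}. With this $\delta$, the bound \eqref{e:Nu-delta} is exactly \eqref{e:main}.

To recover \eqref{e:old}, let $c$ denote the coefficient of $\Ra\,\Ek$ there. Since $0<\gamma<1$ and $\coth2\gamma>1$, we have $c>4/9$, and so
\begin{equation}
\frac23X^{3/2}\le\frac13X^2+\frac13X\le\frac{10}{27}X^2+cX .
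\end{equation}
Thus \eqref{e:main} implies \eqref{e:old} whenever the right-hand side of \eqref{e:old} is at least $1$. This completes the proof.

\section{Discussion and conclusions}\label{s:conc}

The bound of Pachev \emph{et al.}, and its improvement \eqref{e:main}, follow from the heat equations and the single identity \eqref{e:energy}. No formula for the velocity is needed, and neither is any smallness of $\epsilon$.

Several ingredients come from earlier work. The general form of \eqref{e:V} is that of \cite{PWFG}, and localizing the flux to a strip at one plate is standard (see, for example, \cite{OttoSeis}). Energy estimates for the slaved velocity in rotating convection go back to Constantin, Hallstrom and Putkaradze \cite{CHP}. Zhang \emph{et al.} \cite{Zhang} recently used integral estimates in place of a Green's function for a reduced model of internally heated convection, with stress-free plates and separate arguments for large and small wavenumbers. The stress-free version of \eqref{e:energy} appears in \cite{GW}. Keeping a positive multiple of $\av{w\theta}$ in reserve, as in \eqref{e:flux}, is the device behind balance parameters and the non-monotone profiles of Doering, Otto and Reznikoff \cite{DOR}.

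What we add is the use of the wall term in \eqref{e:energy}. Taken separately, \eqref{e:young} bounds $|w_k(0)|^2$ by a multiple of $\norm{\theta_k}^2$, and \eqref{e:energy} bounds it by a multiple of $k^2P_k$. The first bound is too weak at large scales and the second at small scales, but their geometric mean works for every $k$. This step requires the term $\av{w\theta}$ in \eqref{e:flux}, which the choice of parameters in \cite{PWFG} cancels, and it is the source of the exponent $3/2$.

For the unreduced equations at infinite $\Pr$ with no-slip plates, known bounds include $\Nu-1\lesssim\Ra^2\Ek$ \cite{CHP}, $\Nu\lesssim\Ra^{2/5}$ \cite{DC2001} and $\Nu\lesssim\Ra^{4/11}(1+1/(2\Ek))^{4/11}$ \cite{Yan}. As $\Ek\to0$ with $\Ray$ fixed, these grow like $\Ek^{-5/3}$, $\Ek^{-8/15}$ and $\Ek^{-28/33}$, respectively. In the same limit \eqref{e:old} grows like $\Ek^{-2/3}$ and \eqref{e:main} like $\Ek^{-1/2}$. Our result concerns only the reduced model, so it constrains real flows only where that model is accurate.

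Finally, \eqref{e:main} gives $\Nu\le\max\{1,\frac23\Ray^{3/2}\Ek^{-1/2}\}$. At fixed Ekman number, the exponent of the Rayleigh number is that of the diffusion-free law $\Nu\sim\Ray^{3/2}$ proposed at finite $\Pr$ by Julien \emph{et al.} \cite{Julien2012}. The prefactor still diverges as $\Ek\to0$. We do not know whether this divergence reflects actual enhancement by Ekman pumping or only a loss in the estimates.

\end{document}
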